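\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\kC}{\mathfrak C}
\newcommand{\km}{\mathfrak m}
\newcommand{\epsi}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\title[The log terminal boundary]{The log terminal boundary of the moduli spaces of Horikawa surfaces with $K^2=2p_g-3$}
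\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $p_g\ge5$ we describe the closure of the Gieseker moduli space of surfaces with $K^2=2p_g-3$ along the whole locus of stable surfaces with quotient singularities. No assumption is made on the number or the type of these singularities. We prove that: (1) this locus is a smooth stack, whose boundary is a simple normal crossing divisor, (2) a non canonical singularity has Cartier index $2$, $p_g$, $2p_g-3$ or $2p_g-2$, and (3) the boundary has $4$ or $5$ irreducible components if $p_g\ge7$, while it has $8$ if $p_g=5$ and $7$ if $p_g=6$. We also determine which indices occur together on one surface.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\M_n$ be the Gieseker moduli stack of canonical models of surfaces with $p_g=n+1$ and $K^2=2p_g-3=2n-1$, the \emph{Horikawa surfaces of the second kind}. It is open in the KSBA moduli stack of stable surfaces (\cite{KSB}, \cite{Ko}), and we write $\overline\M_n$ for its closure, with the reduced structure. The mildest degenerations form the open substack $\K_n\subset\overline\M_n$ of log terminal surfaces. By \cite{KSB} all their singularities are T--singularities.

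Ciliberto and Pardini \cite{CP} treat the surfaces with exactly one non canonical point, of Cartier index $2$. For $n\ge14$ they show that these form one or two divisors of $\overline\M_n$, and that the KSBA moduli stack is smooth at their general points. Monreal, Negrete and Urz\'ua \cite{MNU} sort the surfaces with T--singularities and $K^2=2p_g-3$, smoothable or not, into four classes. One is the class of \cite{CP}. In the other three the surface is elliptic, and the horizontal exceptional curves are a bisection, two sections, or one section. The analysis of the case of two sections is postponed there to later work. On the line $K^2=2p_g-4$ much more is known: T--singular degenerations were constructed by Lee and Park \cite{LP}, and classified in \cite{MNU} for $p_g\ge10$ and by Akaike, Enokizono, Hattori and Koto \cite{AEHK} in general. The latter paper deals with all normal degenerations and proposes the line $K^2=2p_g-3$ as the next problem.

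Here we determine the whole boundary of $\K_n$ for all $n\ge4$. Recall (Theorem \ref{thm:Ho2}) that $\M_n$ always has a component $\M_n^a$, and that it has a second component, $\M_n^b$ if $n=4k\ge8$ and $\M_n^*$ if $n=4,5$. Let $\D_n(m)\subset\K_n$ be the locus of surfaces having a point of Cartier index $m$.

\begin{thmA}
Let $n\ge4$.
\begin{enumerate}
\item The stack $\K_n$ is smooth, and $\K_n\setminus\M_n$ is a normal crossing divisor, the union of the four smooth divisors $\D_n(m)$, $m\in\{2,n+1,2n-1,2n\}$. The points of index $m$ of a surface in $\D_n(m)$ are, for some $\delta\ge1$:
\[
\begin{array}{ll}
\text{one point }\frac1{\delta m^2}(1,\delta m-1)&\text{if }m=2\text{ or }m=2n,\\[3pt]
\text{two points }\frac1{\delta m^2}(1,\delta m-1)&\text{if }m=n+1,\\[3pt]
\text{two points }\frac1{\delta m^2}(1,\delta mn-1)&\text{if }m=2n-1.
\end{array}
\]
A general surface in a component of $\D_n(m)$ has $\delta=1$ and no other singularity.
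\item A collection of these divisors has a common point if and only if its set of indices is contained in $\{2,n+1,2n-1\}$ or in $\{n+1,2n\}$.
\item The number of irreducible components of $\D_n(m)$ in the closure of each component of $\M_n$ is as follows:
\[
\begin{array}{|c|c|c|c|c|}\hline
&m=2&m=n+1&m=2n-1&m=2n\\\hline
\M_n^a&1\ \ (2\text{ if }n\equiv1\bmod4)&1&1&1\ \ (2\text{ if }n=4)\\\hline
\M_n^b&1&0&0&0\\\hline
\M_4^*&1&1&0&1\\\hline
\M_5^*&1&0&0&1\\\hline
\end{array}
\]
\item For $m>2$, each component of $\D_n(m)$ in the closure of $\M_n^a$ lies also on an irreducible component of the KSBA moduli space that is not contained in $\overline\M_n$.
\end{enumerate}
\end{thmA}

So for $n\ge14$ there are exactly three boundary divisors in $\K_n$ besides those of \cite{CP}. By (4), the KSBA moduli space is singular along all three.

The proof goes as follows. The canonical involution extends to every surface of $\K_n$. Its action on bicanonical and tricanonical forms leaves three possibilities for the minimal resolution (\S\ref{sec:res}). They correspond to three of the classes of \cite{MNU}, whose results we do not use. In \S\ref{sec:local} we show that the equivariant deformations are unobstructed at every point of $\K_n$. This reduces the classification to surfaces with one orbit of singular points. After two examples (\S\ref{sec:ex}), we classify these surfaces in \S\ref{sec:div} and complete the proof in \S\ref{sec:proof}. The idea of studying a degeneration through its quotient by the involution is common to \cite{LP}, \cite{MNU}, \cite{AEHK} and \cite{CP}.

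\smallskip
\noindent{\bf Notation and conventions.} The ground field is $\C$, and $n\ge4$ throughout. On $\F_e$ we write $\sigma$ for a section with $\sigma^2=-e$, $F$ for a ruling and $\sigma_\infty:=\sigma+eF$. The letter $F$ also denotes a fiber of any induced fibration. We use affine coordinates $(x,t)$, with $t$ on the base, $\sigma=\{x=\infty\}$ and $F_0=\{t=0\}$. A curve of $|4\sigma_\infty+bF|$ is then given by $\sum_{i=0}^4f_i(t)x^i=0$ with $\deg f_i\le(4-i)e+b$. A superscript $+$ denotes the invariant part under an involution.

\section{T--singularities and involutions}\label{sec:T}

\subsection{T--chains}
A T--singularity is a Du Val point or a point $\frac1{\delta m^2}(1,\delta ma-1)$ with $m\ge2$ and $\gcd(m,a)=1$. The integer $m$ is the Cartier index, and the point is a \emph{Wahl singularity} if $\delta=1$. Its minimal resolution has a \emph{T--chain} $[b_1,\dots,b_r]$ of curves $C_i$, with $C_i^2=-b_i$. The T--chains arise from $[4]$ (if $\delta=1$) or $[3,2^{\delta-2},3]$, which are those of index $2$, by repeatedly passing to $[2,b_1,\dots,b_r+1]$ or $[b_1+1,\dots,b_r,2]$ (\cite[\S3]{KSB}). Contracting a T--chain increases $K^2$ by $r-\delta+1$ (cf.\ \cite[\S2.2]{CP}). We write the pull-back of the canonical class as $K+\Delta$, with $\Delta=\sum(1-\alpha_i)C_i$ and $0<\alpha_i<1$.

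\begin{lem}\label{lem:chain}
For a T--chain the following hold.
\begin{enumerate}
\item $\sum(b_i-2)=r-\delta+2\ge2$, with equality only if $m=2$. The chain is symmetric only if $m=2$.
\item If only one entry differs from $2$, the chain is $[m+2,2^{m-2}]$. A Wahl chain with exactly two such entries is $[2^k,b,2^{b-5},k+2]$, with $b\ge5$, $k\ge1$.
\item $\sum(b_i-2)\alpha_i=1$.
\item If $b_i\ge3$, then $\alpha_i\le\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
The recursion gives (1) and (2). Subtracting $\sum(b_i-2)(1-\alpha_i)=K\cdot\Delta=r-\delta+1$ from (1) gives (3). For (4), let $G$ be half the sum of the curves from the first to the last entry $\ge3$. Then $(G-\Delta)\cdot C_j=(K+G)\cdot C_j\ge0$ for all $j$, so $G\le\Delta$ by negative definiteness.
\end{proof}

Besides $[4]$, three Wahl chains will occur. We label them by the index:
\begin{equation}\label{eq:chains}
\begin{array}{lll}
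\kC_{n+1}=[n+3,2^{n-1}],&a=1,&(\alpha_i)=\frac1{n+1}(1,2,\dots,n),\\[3pt]
\kC_{2n-1}=[2,n+2,2^{n-3},3],&a=n,&(\alpha_i)=\frac1{2n-1}(n,1,2,\dots,n-1),\\[3pt]
\kC_{2n}=[2n+2,2^{2n-2}],&a=1,&(\alpha_i)=\frac1{2n}(1,2,\dots,2n-1).
\end{array}
\end{equation}

\subsection{Local deformations and involutions}\label{ssec:inv}
Let $p\in X$ be a T--singularity of index $m\ge1$. Its index one cover is a hypersurface $\{\Psi=0\}\subset\C^3$. The versal $\Q$--Gorenstein deformation is the quotient by $\mu_m$ of $\Psi+\tau+\sum a_ig_i=0$, where the $g_i$ are $\mu_m$--invariant and vanish at the origin. We write $\tau_p$ for the parameter $\tau$. A one parameter deformation along which $\tau_p$ has a simple zero is a smoothing, because the total space of the cover is smooth.

If $m\ge2$, we can take $\Psi=xy-z^{\delta m}$ with weights $(1,-1,a)$, and $g_i=z^{im}$ for $0<i<\delta$. So a fiber has a non canonical point if and only if $\tau_p=0$. This point is unique and has the same $m$ and $a$. For a general fiber with $\tau_p=0$ it is a Wahl singularity.

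Let $\iota$ be an involution of the germ. Its lifts to the cover generate a finite group, which we may assume to act linearly, with $\Psi$ semi-invariant. We call $\iota$ \emph{even} at $p$ if $\Psi$ is invariant. Then $\tau_p$ is a coordinate on the space of equivariant deformations; otherwise it vanishes there.

\begin{lem}\label{lem:local}
Assume that $\iota$ fixes a curve through $p$. Let $q\in Y=X/\iota$ be the image of $p$ and $B\subset Y$ the branch curve.
\begin{enumerate}
\item If $p$ is a Wahl singularity of even index, then $\iota$ is even.
\item If $m\ne2$ or $\iota$ is even, then one of the following holds:
\begin{itemize}
\item[(T)] $Y$ is the quotient of $\C^2$ by a finite diagonal group acting freely off the origin, and $B$ is the image of one or both axes;
\item[(R)] $m\le2$, $\Psi=\Psi_0(x,y,z^2)$ and $\iota$ is induced by $z\mapsto-z$. The divisors $K_Y$ and $B$ are Cartier, and $B$ is singular at $q$.
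\end{itemize}
\end{enumerate}
\end{lem}
\begin{proof}
Write $X=\C^2/G$ and linearize the lifts of $\iota$ to $\C^2$. If $m\ge3$, then $(\delta ma-1)^2\not\equiv1\bmod\delta m^2$. So the normalizer of $G$ is diagonal, and (T) holds.

In (1) some lift is a reflection of order $2$. We may take it diagonal also for $m=2$, since then $G$ is scalar. In the coordinates $x=u^m$, $y=v^m$, $z=uv$ it acts by $z\mapsto-z$, so it preserves $xy-z^m$.

It remains to prove (2) for $m\le2$. Some lift $g$ of $\iota$ to the index one cover fixes a curve. Hence $g^2=1$ and $g$ acts by $-1$ on the residue of $dx\wedge dy\wedge dz/\Psi$. So either $g=\mathrm{diag}(1,-1,-1)$ and $\Psi$ is anti-invariant, or $g=\mathrm{diag}(1,1,-1)$ and $\Psi$ is invariant. In the first case $m=1$ by assumption, and the quadratic part of $\Psi$ can be taken to be $xy$. The equivariant splitting lemma gives $\Psi=xy-z^{2k+1}$, so the action is toric and (T) holds. In the second case $Y$ is $\{\Psi_0(x,y,w)=0\}$, or its quotient by $(x,y,w)\mapsto(-x,-y,w)$. It is Gorenstein and $B=\{w=0\}$. If $B$ were smooth, then $Y$ and $X$ would be smooth.
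\end{proof}

\section{Horikawa surfaces and their limits}

We need the following results of Horikawa. A summary of his classification that includes the cases $n=4,5$ is in \cite[\S2]{ANY}.

\begin{thm}[\cite{Ho1}]\label{thm:Ho1}
Let $S$ be a minimal surface of general type with $p_g=n+1$ and $K^2=2n-2$ (a Horikawa surface of the first kind). Then $|K_S|$ is free and defines a map of degree $2$. The image is the Veronese surface, or the image of $\F_d$ by $|H|$, where $H=\sigma+\frac{n-1+d}2F$, $n-d$ is odd and $d\le n-1$.
\end{thm}

\begin{thm}[\cite{Ho2}]\label{thm:Ho2}
The canonical map of a surface in $\M_n$ has degree $2$ onto a rational surface. The irreducible components of $\M_n$ are:
\begin{itemize}
\item $\M_n^a$ and, if $n=4k\ge8$, $\M_n^b$, both of dimension $7n+19$;
\item $\M_4^*$ and $\M_5^*$ (types $(1^*)$ and $(2^*)$), of dimension $48$ and $56$.
\end{itemize}
A general surface $X$ in any component is smooth, its canonical involution $\iota$ has exactly one isolated fixed point, and $K_{X/\iota}^2\ge6$. In $\M_n^a$ its fixed curve is irreducible. In $\M_{4k}^b$ the fixed curve has a rational connected component of canonical degree $k-1$.
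\end{thm}

Let $X\in\K_n$. Choose a stable family over a smooth curve with special fiber $X$ and with general fiber general in the sense of Theorem \ref{thm:Ho2}. Since the moduli stack is separated, the canonical involution extends to the family. It gives an involution $\iota$ of $X$, and we set $Y:=X/\iota$.

\begin{lem}\label{lem:limit}
The involution $\iota$ acts by $-1$ on $H^0(K_X)$, which has dimension $n+1$, and trivially on $H^0(2K_X)$, which has dimension $3n+1$. Moreover $H^0(3K_X)^+\ne0$, and:
\begin{itemize}
\item[$(*)$] $q(X)=0$, $\iota$ is even at each non canonical fixed point, $-K_Y$ is big and $|-K_Y|\neq\emptyset$.
\end{itemize}
\end{lem}
\begin{proof}
The spaces $H^1(\OO)$ and $H^0(\ell K)$ form vector bundles in a stable family (\cite{Ko}), so their eigenspaces can be computed on a general fiber. Let $R$ be its fixed curve. By the holomorphic Lefschetz formula, the trace of $\iota$ on $\chi(\ell K)$ is $\frac14\bigl(1+(-1)^\ell(2\ell-1)K\cdot R\bigr)$. For $\ell=0$ the trace is $-n$, so $K\cdot R=4n+1$. For $\ell=2,3$ the traces are then $3n+1$ and $-5n-1$, while the dimensions are $3n+1$ and $7n-1$. Hence $h^0(3K)^+=n-1$.

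Evenness holds because the family is an equivariant smoothing. Finally let $\mathcal Y$ be the quotient of the family. The restriction of the reflexive sheaf $\OO_{\mathcal Y}(-\ell K_{\mathcal Y})$ to $Y$ is torsion free, so it embeds in $\OO_Y(-\ell K_Y)$. Semicontinuity and Riemann--Roch give $h^0(-\ell K_Y)\ge3\ell(\ell+1)+1$ for $\ell\ge1$.
\end{proof}

\section{The minimal resolution of a log terminal limit}\label{sec:res}

Let $X\in\K_n\setminus\M_n$ and let $\iota$ be as above. Let $\nu\colon S\to X$ be the minimal resolution, $S_0$ the minimal model of $S$, and $\kC\subset S$ the union of the T--chains over the non canonical points. The divisor $P:=\nu^*K_X=K_S+\Delta$ is nef and big, and it is positive on every $(-1)$--curve.

\begin{prop}\label{prop:three}
One of the following holds.
\begin{itemize}
\item[(I)] $S$ is a Horikawa surface of the first kind, $\iota$ is its canonical involution and $\kC$ is one chain of index $2$. Either $\kC$ is a $(-4)$--curve not fixed pointwise, or $\iota$ exchanges its ends. The canonical map sends $\kC$ onto a line.
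\item[(II)] $S$ is elliptic with $K_S=nF$, and $\kC$ is one chain $\kC_{2n}$. Its first curve is a bisection not fixed pointwise.
\item[(III)] $S$ is elliptic with $K_{S_0}=nF$. The horizontal part of $\kC$ consists of two sections, which lie in different chains and are exchanged by $\iota$.
\end{itemize}
In cases {\rm(II)} and {\rm(III)}, $\iota$ acts on a general fiber by the involution associated with the degree $2$ divisor $\kC|_F$. In particular, $\iota$ depends only on $X$.
\end{prop}
\begin{proof}
Since $p_g(S)\ge5$ and $q(S)=0$, the surface $S$ is of general type or elliptic over $\pp^1$.

\smallskip
\noindent\underline{$S$ is of general type.} Write $K_S=M+Z$, where $M$ is the pull-back of $K_{S_0}$. Then
\[2n-1=P\cdot M+P\cdot Z=M^2+M\cdot\Delta+P\cdot Z.\]
If $M\cdot\Delta=0$, the nonzero effective divisor $Z+\Delta$ is orthogonal to $M$ and has square $P\cdot(Z+\Delta)\ge0$, against the index theorem. So $M\cdot\Delta>0$. Noether's inequality then gives $M^2=2n-2$ and $M\cdot\Delta+P\cdot Z=1$. Thus $S_0$ is a Horikawa surface of the first kind, and $\iota$ is its canonical involution.

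A curve $C\subset\kC$ with $M\cdot C>0$ is not contained in $Z$, so $K_S\cdot C>0$. By Lemma \ref{lem:chain}(4) its coefficient in $\Delta$ is at least $\frac12$. Hence $M\cdot\kC\le2$, and equality forces $P\cdot Z=0$, that is, $Z=0$.

We have $h^0(2K_S+\lfloor2\Delta\rfloor)=3n+1>3n=h^0(2K_{S_0})$. So some bicanonical form of $X$ has a simple pole along a curve $C\subset\kC$ with $M\cdot C>0$. This form is invariant, and an invariant bicanonical form has even order along a fixed curve. So $C$ is not fixed pointwise. If $M\cdot C=1$, the canonical map is injective on $C$, and therefore $\iota C\ne C$. In any case $M\cdot\kC=2$. Hence $S=S_0$ and $K_S\cdot\kC=2$, and (I) follows from Lemma \ref{lem:chain}(1).

\smallskip
\noindent\underline{$S$ is elliptic.} Here $|K_S|=|nF|+Z$ with $Z$ vertical. By Lemma \ref{lem:limit}, $\iota$ preserves a general fiber and acts by $-1$ on its differential. Set $h:=\kC\cdot F$. It is positive, because $\Delta\cdot F=P\cdot F>0$. A horizontal curve $\Gamma\subset\kC$ has $K_S\cdot\Gamma\ge n\,\Gamma\cdot F$, so $\alpha_\Gamma\le1/(n\,\Gamma\cdot F)$ by Lemma \ref{lem:chain}(3). Therefore
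\begin{equation}\label{eq:PF}
2n-1=nP\cdot F+P\cdot Z,\qquad nP\cdot F\ge h(n-1),
\end{equation}
and $h\le2$. Fix a nonzero canonical form $\omega$. For $\varphi\in H^0(\ell K_X)$, the poles of the function $\varphi/\omega^\ell$ on a general fiber are bounded by $(\ell-1)\kC|_F$.

If $h=1$, then $\kC|_F$ is a fixed point of $\iota$, and all the functions with at most a double pole there are invariant. So $\iota$ acts by $-1$ on $H^0(3K_X)$, against Lemma \ref{lem:limit}. Hence $h=2$.

Suppose that both points of $\kC|_F$ are fixed. Then the invariant functions $\varphi/\omega^2$ are constant on the fibers. They form a space of dimension $3n+1$, so $2P-3nF$ is equivalent to an effective $\Q$--divisor. Intersecting with $P$ gives $4n-2\ge6(n-1)$, which is false. So $\iota$ exchanges the two points, and this determines $\iota$.

If the horizontal part of $\kC$ is a bisection $\Gamma$, then \eqref{eq:PF} reads $P\cdot Z=2n\alpha_\Gamma-1\le0$. So $\alpha_\Gamma=\frac1{2n}$, and $Z$ contains no $(-1)$--curve and no whole fiber, that is, $Z=0$. All the other curves of $\kC$ are then $(-2)$--curves, and (II) follows from Lemma \ref{lem:chain}(2).

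Otherwise there are two sections, hence no multiple fibers. A chain containing both would be symmetric, hence of index $2$. This is impossible, since their self-intersection is at most $-n-2$.
\end{proof}

From now on $\iota$ is called the \emph{canonical involution} of $X$.

\section{Local structure of $\K_n$}\label{sec:local}

Let $X$ be a stable surface with T--singularities and $\iota$ an involution of $X$. Let $\Def(X)$ be the base of the universal $\Q$--Gorenstein deformation. The fixed locus $\Def(X)^\iota$ parametrizes the equivariant deformations. Its tangent and obstruction spaces are the invariant parts of $\T^1$ and $\T^2$ in the exact sequence (\cite[\S3]{Ha}, \cite[\S2.4]{CP})
\begin{equation}\label{eq:ltg}
\T^1\to\bigoplus_p\mathcal T^1_{QG,p}\xrightarrow{\ \mathrm{ob}\ }H^2(T_X)\to\T^2\to0 .
\end{equation}
To each $\iota$--orbit $p$ of singular points we attach a smooth germ $A_p$. If $p$ is a fixed point of type (R) (Lemma \ref{lem:local}), $A_p$ is the line with coordinate $\tau_p$. Otherwise $A_p$ is the whole space of equivariant $\Q$--Gorenstein deformations of the germ of $X$ along $p$.

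\begin{thm}\label{thm:unobs}
If $(X,\iota)$ satisfies $(*)$, the map $\Def(X)^\iota\to\prod_pA_p$ is smooth.
\end{thm}

We multiply a form dual to an obstruction by an anticanonical section, and then study its residues. This is the method used in \cite[\S7.2]{CP} for a general surface of index $2$; compare also \cite[Prop.~3.1]{HP}. Here the branch curve may be singular, and it may pass through singular points of $Y$.

\begin{proof}
Let $V\subset(\bigoplus\mathcal T^1_{QG,p})^+$ be the sum, over the points of type (R), of the hyperplanes $\tau_p=0$. By \eqref{eq:ltg} it suffices to prove that $\mathrm{ob}(V)=H^2(T_X)^+$.

Let $B\subset Y$ be the branch curve and $N:=\mathcal Hom(\mathcal I_B,\OO_B)$. The invariant part of the direct image of $T_X$ is $T_Y(-\log B)=\ker(T_Y\to N)$, since the two sheaves are reflexive and agree in codimension one. Let $I\subset N$ be the image of $T_Y$. Define $I\subset N'\subset N$ by $N'_q=I_q+\km_qN_q$ at the points of type (R), and $N'=I$ elsewhere. Consider the composition of coboundary maps
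\[\partial\colon H^0(N'/I)\to H^1(I)\to H^2(T_Y(-\log B))=H^2(T_X)^+ .\]
An element $g\in\km_qN_q$ moves $B=\{w=0\}$ to $\{w+\epsilon g=0\}$. The double cover deforms to $\Psi_0(x,y,z^2-\epsilon g)=0$, which lies in $V$ because $g(q)=0$. The obstruction of this deformation is the image in $H^2(T_X)$ of its Kodaira--Spencer class on a punctured neighbourhood, and that class is the coboundary of $g$. So the obstruction is $\pm\partial g$, and it is enough to prove that $\partial$ is onto.

Let $\eta\in\Hom(T_Y(-\log B),\omega_Y)=H^2(T_Y(-\log B))^\vee$ vanish on the image of $\partial$. Let $r$ be its image in $H^1(I)^\vee=\Ext^1(I,\omega_Y)=\Hom(I,\omega_B)$. Since $r$ kills the kernel of the surjection $H^1(I)\to H^1(N')$, it extends to a map $N'\to\omega_B$. On the open set $U$ where $Y$ and $B$ are smooth, $\eta$ is a section of $\Omega^1_Y(\log B)\otimes\omega_Y$, with residue $\pm r$. Take $0\ne s\in H^0(-K_Y)$, with divisor $A$. Then $s\eta$ is a logarithmic $1$--form on $U$. Its residue $c=\pm sr$ is a regular function on $B\cap U$.

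We claim that $c$ is bounded on each branch of $B$ at each point $q\in B$, and tends to $0$ if $q\in A$. This is clear for $q\in U$. The other points are of type (T) or (R). In case (T), pull back to $\C^2$. The preimage of $B$ has normal crossings, so $\eta$ and $s$ extend over the origin as sections of vector bundles, and the claim follows. In case (R), trivialize $\omega_Y$ and regard $r$ as a rational function on $B$. Then $r\km\subset\OO_{B,q}$, where $\km$ is the maximal ideal of $\OO_{B,q}$. As $B$ is singular, $\km$ is not invertible, so $r\km\subset\km$. Hence $r$ is integral over $\OO_{B,q}$, and the claim follows again.

So $c$ equals a constant $c_\Gamma$ on each irreducible component $\Gamma$ of $B$, and $\Gamma$ is disjoint from $A$ if $c_\Gamma\ne0$. The residue theorem on general very ample curves shows that $\sum c_\Gamma\Gamma$ is numerically trivial. On the other hand, the curves disjoint from $A$ are orthogonal to the nef and big part of its Zariski decomposition, so their intersection matrix is negative definite. Therefore all the $c_\Gamma$ vanish, and $s\eta$ is regular on $U$. Its pull-back extends to a resolution of $X$, because $X$ has quotient singularities. Since $q(X)=0$, we get $\eta=0$.
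\end{proof}

\begin{cor}\label{cor:local}
\begin{enumerate}
\item If $(X,\iota)$ satisfies $(*)$, $K_X^2=2n-1$ and $p_g(X)=n+1$, then $X\in\K_n$.
\item $\K_n$ is smooth and $\K_n\setminus\M_n$ is a normal crossing divisor. Its branches at $X$ are the divisors $\tau_p=0$, one for each orbit $p$ of non canonical points.
\item A general surface in an intersection of $j$ branches has exactly $j$ orbits of non canonical points, and those of length two consist of Wahl singularities.
\item A general surface in a component of $\K_n\setminus\M_n$ has only one orbit of singular points.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:unobs}, $\Def(X)^\iota$ is smooth, and the $\tau_p$ of the non canonical orbits are part of a coordinate system. Where none of them vanishes the surfaces are canonical. So $\Def(X)^\iota\subset\K_n$, which proves (1).

Conversely let $X\in\K_n$. By Proposition \ref{prop:three} (or Theorem \ref{thm:Ho2}, if $X\in\M_n$), the same involution $\iota$ extends along a general arc in every local branch of $\K_n$. So $\K_n=\Def(X)^\iota$ near $X$. Now (2) and (3) follow from \S\ref{ssec:inv}.

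For (4), fix a non canonical orbit $p$. Since $X$ has an equivariant smoothing, a general arc in $A_{p'}$ smooths any given orbit $p'$. By Theorem \ref{thm:unobs} we can smooth all the orbits $p'\ne p$ while keeping $\tau_p=0$. But at a general point of a component all the singular points persist along that component.
\end{proof}

\section{Explicit degenerations}\label{sec:ex}

\subsection{Elliptic double covers}\label{ssec:ell}
Let $e\in\{n+1,n+2\}$, and let $B$ be a curve with simple singularities in
\begin{equation}\label{eq:B}
|2nF-2K_{\F_e}|=|4\sigma_\infty+(2n+4-2e)F| .
\end{equation}
The minimal resolution $S_0$ of the double cover branched on $B$ is elliptic, with $K_{S_0}=nF$, $p_g=n+1$ and $q=0$. The covering involution $\iota$ has no isolated fixed points. It reverses the chain over a point $A_k$, and it preserves each curve over a point $D_{2k}$ or $E_7$. The curves of $S_0/\iota$ over a point $A_{2k-1}$ or $D_{2k}$ appear after at most $k$ successive blow-ups, and those over $E_7$ after at most $4$.

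Let $S$ be a blow-up of $S_0$ containing disjoint T--chains. Suppose that $K_S+\Delta$ has positive square and is positive on the $(-1)$--curves. Since $K_S$ is non-negative on all the other curves, $K_S+\Delta$ is nef. It vanishes only on the chains and on the $(-2)$--curves disjoint from them. Contracting these curves (\cite{Ar}) gives a stable surface. Note that $K_S+\Delta$ has degree $1-\alpha-\alpha'$ on a $(-1)$--curve that joins two curves of the chains with log discrepancies $\alpha$ and $\alpha'$.

\subsection{Two examples}
In both examples $e=n+2$ and $B$ is disjoint from $\sigma$. So $\sigma$ splits in $S_0$ into two disjoint sections $\Gamma$ and $\iota\Gamma$, of self-intersection $-n-2$. Away from $F_0$ the singular points of $B$ have two smooth branches, and they give Du Val points of $X$. Each blow-up is performed together with its conjugate.

\begin{ex}\label{ex:1}
Let $B$ be given by
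\[\bigl(x^2-t^4a(t)\bigr)\bigl((x-1)^2-t^{2n-2}b(t)\bigr)=0,\]
with $a,b$ general of degrees $2n$ and $6$. It has points $A_3$ and $A_{2n-3}$ on $F_0$. The fiber over $F_0$ is a cycle of curves $\Theta_i$, $i\in\mathbb Z/(2n+2)$, with $\iota\Theta_i=\Theta_{-i}$, and $\Gamma$ meets $\Theta_2$.

Blow up $\Theta_n\cap\Theta_{n+1}$ once, and blow up $\Gamma\cap\Theta_2$ $n$ times along $\Theta_2$. Then $\Theta_{n+1}$ becomes a $(-4)$--curve and $\Theta_1,\dots,\Theta_n$ form a chain $\kC_{2n-1}$. The section $\Gamma$ and the $n-1$ new $(-2)$--curves form a chain $\kC_{n+1}$. Together with the conjugates we get five disjoint chains. By \eqref{eq:chains}, the degrees of $K_S+\Delta$ on the $(-1)$--curves are $\frac12-\frac{n-1}{2n-1}>0$ and $\frac1{n+1}-\frac1{2n-1}>0$. Its square is $-2(n+1)+4n+1=2n-1$.

The resulting stable surface satisfies $(*)$ by Lemma \ref{lem:local}(1) and Lemma \ref{lem:anti}, with $k_1=n$. By Corollary \ref{cor:local} it lies in $\D_n(2)\cap\D_n(n+1)\cap\D_n(2n-1)$.
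\end{ex}

\begin{ex}\label{ex:2}
Let $B$ be given by
\[(x-1)(x-t)\bigl(x^2-t^{2n-2}b(t)\bigr)=0,\]
with $b$ general of degree $6$. The origin is a point $D_{2n}$. The fiber over $F_0$ has type $I^*_{2n-4}$, and both sections meet the same simple component $\Theta$.

Blow up $\Gamma\cap\Theta$ $n$ times along $\Theta$. We obtain two chains $\kC_{n+1}$ as before. We also obtain an invariant chain $\kC_{2n}$, which runs from $\Theta$ to a simple component at the opposite end of the fiber. The divisor $K_S+\Delta$ has degree $\frac1{n+1}-\frac1{2n}>0$ on the $(-1)$--curves, and square $-2n+2n+(2n-1)$. As before $(*)$ holds, and we get a surface in $\D_n(n+1)\cap\D_n(2n)$.
\end{ex}

\section{The components of the boundary}\label{sec:div}

\begin{thm}\label{thm:div}
The irreducible components of $\K_n\setminus\M_n$ are the closures of the families in Table \ref{tab:div}, which are defined in \S\S\ref{ssec:I}--\ref{ssec:III}. Each has dimension $7n+21-\rho(Y)$, where $\rho$ is the Picard number.
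\end{thm}

\begin{table}[ht]
\caption{}\label{tab:div}
\begin{tabular}{|c|l|l|c|}\hline
chains&family&range&$\rho(Y)$\\\hline
$[4]$&ruling, $d\le1$&all $n$&3\\
&ruling, $n=2d-3$&$n\equiv1\bmod4$&3\\
&ruling, $n=2d-2$&$n\equiv0\bmod4$, $n\ge8$&3\\
&directrix&$n=4,5$&$6-n$\\\hline
$\kC_{2n}$&$I^*_{2n-4}$&all $n$&3\\
&$III^*$&$n=4$&2\\
&$II^*$&$n=4$&3\\
&$II^*$&$n=5$&1\\\hline
two $\kC_{n+1}$&reduced fiber&all $n$&3\\
&fiber $D_3$&$n=4$&2\\\hline
two $\kC_{2n-1}$&reduced fibers&all $n$&3\\\hline
\end{tabular}
\end{table}

In this section $X$ is a general surface in a component of the boundary. It has one orbit of singular points, and it depends on at least $7n+18$ moduli. For each case of Proposition \ref{prop:three} we prove two things:
\begin{itemize}
\item[(a)] $X$ belongs to one of the listed families;
\item[(b)] each family is nonempty and irreducible of the stated dimension, and its members satisfy $(*)$, so that they lie in $\K_n$.
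\end{itemize}

\subsection{Case (I)}\label{ssec:I}
Since $|K_S|$ is free, $\iota$ has no isolated fixed points on $S$, and $S/\iota$ is smooth. The image of $\kC$ is a $(-2)$--curve if $\delta\le2$. Otherwise it is a chain $[3,2,\dots,2,1]$, which we blow down to a $(-2)$--curve. We get a smooth surface $W$ with a $(-2)$--curve $\Phi$, and $W\to Y$ contracts only $\Phi$. The branch curve $B\subset W$ does not contain $\Phi$.

The canonical image contains a line, so it is not the Veronese surface. Theorem \ref{thm:Ho1} gives a birational morphism $\epsi\colon W\to\F_d$ with $B\sim2\epsi^*H-2K_W$. As $K_X$ is ample, every curve on which $\epsi^*H$ vanishes meets $\Phi$. The curve $R:=\epsi(\Phi)$ is smooth, so $\epsi$ is the blow-up of $R^2+2$ distinct points $P_i\in R$. Let $E_i$ be the exceptional curves.

If $R$ is not a ruling, then $R=\sigma$ and $d=n-3\le2$. This is the \emph{directrix} case. For $n=5$ we have $W=\F_2$, $B\in|6\sigma_\infty+2F|$ and $62-7=55$ moduli. For $n=4$ we have $d=1$, $B\in|6\sigma_\infty+4F-2E_1|$ and $52-5=47$ moduli.

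Now let $R$ be a \emph{ruling}; this is the case studied in \cite[\S5]{CP}. Then
\[B\sim6\sigma_\infty+(n+3-3d)F-2E_1-2E_2,\qquad -K_W\sim2\epsi^*\sigma+(d+1)F+\Phi .\]
Thus $K_W$ is negative on all the curves other than $\Phi$ and, if $d>0$, the strict transform $\sigma'$ of $\sigma$. So Lemma \ref{lem:dim} applies to $B$, or to $B-\sigma'$ if $\sigma'\subset B$. If $d=0$, then $\dim|B|=7n+21$ and $\dim\Aut(W)=3$. If $d>0$, then $\dim\Aut(W)=2-\sigma'^2$, where $\sigma'^2=-d-1$ if one of the points, say $P_1$, lies on $\sigma$, and $\sigma'^2=-d$ otherwise. For $d>0$ there are two possibilities.
\begin{itemize}
\item If $\sigma'\not\subset B$, then $\dim|B|=7n+21$, and there are $7n+19+\sigma'^2$ moduli. Hence $d=1$ and $P_1,P_2\notin\sigma$.
\item If $B=\sigma'+B'$, then $\dim|B'|=7n+20-\sigma'\cdot B$, and there are $7n+18-\sigma'\cdot B'$ moduli. Hence $\sigma'\cdot B'=0$. This means that $n=2d-3$ and $P_1,P_2\notin\sigma$, or that $n=2d-2$ and $P_1\in\sigma$. In the latter case $n\ne4$, since otherwise $\epsi^*H\cdot\sigma'=\Phi\cdot\sigma'=0$.
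\end{itemize}
The congruences in Table \ref{tab:div} follow because $n-d$ is odd.

In each surviving case the class of $B$, or of $B'$, is free and big. Indeed, it is a sum of the free classes $F$, $\sigma_\infty$, $\sigma_\infty+F-E_i$ and, when $d>0$ and $P_i\notin\sigma$, $\sigma_\infty-E_i$. For instance, $B'\sim5\sigma_\infty-2E_1-2E_2$ if $n=2d-3$, and $B'\sim5\sigma_\infty+F-E_1-2E_2$ if $n=2d-2$. So a general branch curve is smooth and meets $\Phi$ transversally at two points. These curves define our irreducible families. The double cover contains a $(-4)$--curve over $\Phi$, and contracting it gives a stable surface with no other singularity (cf.\ \cite[Prop.~2.3]{CP}). Condition $(*)$ holds by Lemma \ref{lem:local}(1) and because $K_W^2\ge6$. This proves (b).

Finally, moving $B$ in its linear system deforms $X$ through double covers of $Y$ that lie in the boundary. Since $X$ is general, it has $\delta=1$. This proves (a).

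\subsection{Case (II)}\label{ssec:II}
In cases (II) and (III) the system $|K_{S_0}|$ is free, so $W_0:=S_0/\iota$ is a smooth ruled surface. Its branch curve $B_0$ is smooth, and $B_0\sim2nF-2K_{W_0}$. The horizontal part of $\kC$ maps to a section $\sigma$, and we set $e:=-\sigma^2$. Contracting the vertical curves that do not meet $\sigma$ gives a morphism $W_0\to\F_e$. It presents $S_0$ as the minimal resolution of a double cover of $\F_e$, branched on a curve $B$ with simple singularities.

In case (II) we have $e=n+1$. Write the chain as $\Gamma,\Theta_1,\dots,\Theta_{2n-2}$. The point $\Gamma\cap\Theta_1$ is a non isolated fixed point, and $\Gamma$ is not fixed pointwise. So $\Theta_1$ is fixed pointwise. Thus we may assume that $B=\{tg(x,t)=0\}$, with $\{g=0\}\in|4\sigma_\infty+F|$, and that $\Theta_1$ lies over $F_0$. It has multiplicity $2$ in its fiber.

The curves $\Theta_i$ form a path of even length $2n-2\ge6$ in a Kodaira fiber, starting at a double component. Since $X$ has no Du Val points, each component of the fiber belongs to the path or meets it, and $B$ is smooth away from $F_0$.

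In a fiber $I_k^*$ such a path contains all the double components and at most one simple one, so $k=2n-3$ or $k=2n-4$. The fiber $IV^*$ has no such path. Inspection of the diagrams gives one path in $III^*$ and two in $II^*$. We list the paths by their multiplicities:
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{fiber}&\text{path}&\text{singularities of }B&J&\text{moduli}\\\hline
I^*_{2n-4}&2,\dots,2,1&2A_1+D_{2n-2}&(x,t^{n-2})^2&7n+18\\
III^*\ (n=4)&2,3,4,3,2,1&A_1+D_6&(t^2,tx,x^3)&47\\
II^*\ (n=4)&2,3,4,5,6,4&A_1+E_7&(t^2,tx^2,x^3)&46\\
II^*\ (n=5)&2,4,6,5,4,3,2,1&D_8&(t^2,tx,x^4)&55\\\hline
\end{array}
\]
The third column is obtained by deleting $\Theta_1$ from the fiber. The points $A_1$ are the transversal intersections of $F_0$ and $\{g=0\}$. So at the remaining singular point these curves meet with multiplicity $2,3,3,4$ respectively. After an automorphism of $\F_e$, it follows that $g$ lies in the ideal $J$.

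Conversely, a general $g\in J$ gives exactly these singularities, by Bertini's theorem, and hence this fiber. The resulting chain is invariant. Its contraction is stable by \S\ref{ssec:ell}, and it satisfies $(*)$ by Lemmas \ref{lem:local}(1) and \ref{lem:anti}.

The equations $g$ form a space of dimension $10n+20$. The four ideals impose $3n-6$, $4$, $5$, $5$ conditions, and their stabilizers in $\Aut(\F_{n+1})$ have dimension $7$, $8$, $8$, $9$. This gives the last column. The fiber $I^*_{2n-3}$ corresponds to a point $D_{2n-1}$. Then $g\in(x,t^{n-2})^2$, and its leading part, a quadratic form in $x$ and $t^{n-2}$, has zero discriminant. This leaves at most $7n+17$ moduli, so it does not occur for $X$.

In the first row the last curve of the path can be chosen in two ways. They correspond to the square roots of the same discriminant, which is not a square, so the family is irreducible. In the other rows there is no choice. Finally, if the fiber has $c$ components, then $\rho(W_0)=c+1$ and $\rho(Y)=c+2-2n$. This proves (a) and (b).

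\subsection{Case (III)}\label{ssec:III}
By Corollary \ref{cor:local}, $\kC$ consists of two conjugate Wahl chains.

\begin{lem}\label{lem:one}
The map $S\to S_0$ contracts a single $(-1)$--curve, which meets each chain once. Either the chains are of type $\kC_{n+1}$ and it meets the two sections, or they are of type $\kC_{2n-1}$ and it meets the two $(-3)$--curves.
\end{lem}
\begin{proof}
We count as in \cite{RU}. Let $r$ be the length of each chain. Let $E_1,\dots,E_k$ be the total transforms of the exceptional curves of $S\to S_0$. Then $2n-1=2r-k$, so $k$ is odd. Moreover $2r+2=K_S\cdot\kC=2n+\sum E_j\cdot\kC$. Hence
\[\sum_j(E_j\cdot\kC-1)=1 .\]
We have $E_j\cdot\kC=\mu_j-\epsilon_j$. Here $\mu_j$ is the multiplicity of the image of $\kC$ at the $j$-th center, and $\epsilon_j$ is $1$ if the $j$-th exceptional curve belongs to $\kC$ and $0$ otherwise. From $P\cdot E_j>0$ we get $\Delta\cdot E_j>1$, so $\mu_j\ge2$. It follows that at most one exceptional curve is not in $\kC$.

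So $S$ has a unique $(-1)$--curve $E$, and $E\cdot\kC=2$. Being invariant, $E$ meets two conjugate curves $\Theta$ and $\iota\Theta$ of $\kC$. If $k>1$, contracting $E$ turns one of them, hence both, into $(-1)$--curves. They would meet, which is impossible since $p_g>0$. So $k=1$.

On $S_0$ the sections have self-intersection $-n-2$, and smooth rational vertical curves have self-intersection $-2$. Hence the entries $\ne2$ of each chain are either $n+3$ alone, or $n+2$ and $3$. We conclude by Lemma \ref{lem:chain}(2).
\end{proof}

The image of $\kC$ in $W_0$ is a chain $\Sigma$. It meets $B_0$ at only one point $o$, where they are simply tangent. For $\kC_{n+1}$ we have $o\in\sigma$ and $e=n+1$, and the vertical part of $\Sigma$ is $[2^{n-1}]$. For $\kC_{2n-1}$ we have $e=n+2$. The vertical parts of $\Sigma$ are $[2]$ and $[2^{n-3},1]$, in different fibers, and $o$ lies on the $(-1)$--curve.

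Since $X$ has no Du Val points, every component of a reducible fiber of $W_0$ meets $\Sigma$. In particular only the fibers just mentioned are reducible. Moreover $B_0$ has no vertical component. Indeed, such a component would pass through $o$ and give a multiple component of an elliptic fiber. But the point of $S_0$ over $o$ lies on a section, or on two other components of the fiber, and both are impossible for a point of a multiple component.

From $B_0\sim2nF-2K_{W_0}$ we see that the reducible fibers of $W_0$ consist of $(-1)$--curves and $(-2)$--curves. Since $K_{W_0}\cdot F=-2$, such a fiber, obtained by $k$ blow-ups, is of one of two kinds:
\begin{itemize}
\item a reduced chain $[1,2^{k-1},1]$;
\item a \emph{fiber $D_k$}, $k\ge2$: a chain $[2^{k-2},1]$ of double components, with two simple $(-2)$--curves attached to its first curve. Here the second center is the node of the fiber, so it does not move.
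\end{itemize}
The section $\sigma$ meets a simple component, and all the components meet $\Sigma$. This leaves the following possibilities:
\begin{itemize}
\item for $\kC_{n+1}$: one fiber, which is $[1,2^{n-1},1]$, or $D_n$, or (if $n=4$) $D_3$;
\item for $\kC_{2n-1}$: a fiber $[1,2,1]$, and a second fiber $[1,2^{n-3},1]$ or $D_{n-2}$.
\end{itemize}
Let $k_0$ be the number of blow-ups in $W_0\to\F_e$. It is $3$ in the last case listed for $\kC_{n+1}$, and $n$ in all the others.

Let $W\to W_0$ be the two blow-ups at $o$ that separate $B_0$ from $\Sigma$, and let $\hat B$ be the strict transform of $B_0$. By Lemma \ref{lem:anti}, $K_W$ is negative on the components of $\hat B$. So Lemma \ref{lem:dim} gives $h^1(\hat B)=0$ and
\[\dim|\hat B|=10n+3K_{W_0}^2-2=10n+22-3k_0 .\]
Suppose that the fibers are reduced. The choice of the fibers, of the centers and of $o$ depends on $e+1$ parameters, while $\dim\Aut(\F_e)=e+5$. So there are $7n+18$ moduli. If $k_0=n$ and a fiber is not reduced, there is one parameter less, so this does not occur for $X$. In the case $k_0=3$ there are $53+4-10=47$ moduli. Since $\rho(Y)=3+k_0-n$, this proves (a).

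Conversely, take $W$ as in one of the three surviving cases. Take a smooth curve $\hat B$ in the prescribed class, containing neither $\sigma$ nor a vertical curve. In the double cover of $W_0$, the chain $\Sigma$ splits into two chains meeting at one point. Blowing up this point and contracting the chains gives a stable surface by \S\ref{ssec:ell}, because $\frac1{n+1}$ and $\frac{n-1}{2n-1}$ are less than $\frac12$. It satisfies $(*)$ by Lemma \ref{lem:anti}. The centers vary in an irreducible variety and $h^1(\hat B)=0$. So the pairs $(W,\hat B)$ form an open subset of a projective bundle over an irreducible base.

It remains to see that the three families are nonempty. For the fiber $D_3$ take
\[B=\{(x^2-t)^2+t^3h(x,t)=0\}\subset\F_5\]
in the system \eqref{eq:B}, with $h$ general of degree $3$ in $x$. This curve is simply tangent to $\sigma$ at $t=\infty$. By Bertini's theorem its only singularity is a point $A_5$ at the origin, whose infinitely near double points lie on $t=x^2$, as required.

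Example \ref{ex:1} shows that the family of type $\kC_{2n-1}$ is nonempty, and that $\K_n$ has dimension $7n+19$ at that example. So the component of $\D_n(n+1)$ through it has dimension $7n+18$, and its general member has a reduced fiber. This proves (b).

\subsection{End of the proof of Theorem \ref{thm:div}}
A member of a listed family has one orbit of Wahl singularities and no other singular point. Near it the boundary is smooth and parametrizes equisingular equivariant deformations, along which $\rho(Y)$ is constant. By (a), the component through it has dimension at most $7n+21-\rho(Y)$. By (b), the family is dense in that component. The families are pairwise disjoint, because the data that distinguish them are intrinsic to the surface. So their closures are distinct.\qed

\section{Proof of Theorem A}\label{sec:proof}

An orbit of non canonical points of $X\in\K_n$ defines a branch of the boundary. Along this branch the length of the orbit and the integers $m$ and $a$ are constant. By Theorem \ref{thm:div}, each orbit is therefore of one of the four types in Theorem A(1).

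\begin{prop}\label{prop:two}
Two distinct orbits of non canonical points of $X\in\K_n$ have distinct indices, and the pair of indices is neither $\{2,2n\}$ nor $\{2n-1,2n\}$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:local}(3) we may assume that these orbits $p,p'$ are the only non canonical ones, and that orbits of length two are Wahl. Let $m,m'$ be their indices. Since there is more than one chain, $X$ is in case (III). Say that the chains over $p$ contain the sections, so that $m\in\{n+1,2n-1\}$. There is nothing more to prove if $m'=2$, so let $m'>2$.

On $X$ we have $|K_X|=|nF|+\nu_*Z$, where now $F$ denotes the image of a fiber. By \eqref{eq:chains}, $K_X\cdot F=2-\frac2m>1$. A general $F$ avoids $p'$.

Take a general one parameter deformation $X_t$ in the branch $\tau_{p'}=0$. Then $|K_{X_t}|=|nF_t|+Z_t$, where $K_{X_t}\cdot F_t=2-\frac2{m'}$ and every $F_t$ contains the singular orbit. Extend a general canonical divisor $F_1+\dots+F_n+\nu_*Z$ of $X$ to the family. After a base change, its $n$ moving components on $X_t$ have linearly equivalent limits $L_1,\dots,L_n$. Each $L_i$ has degree $2-\frac2{m'}$ and contains $p'$.

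The limit of $Z_t$ contains no $F_j$, since the $F_j$ are general. For degree reasons each $L_i$ contains at most one of them. So we may write $L_i=F_i+V_i$ with $0<V_i\le\nu_*Z$. Comparing degrees gives $m'>m$.

Suppose finally that $m=2n-1$ and $m'=2n$. Then $Z_t=0$. The $V_i$ are linearly equivalent and contained in the fixed part, so they coincide, and $\nu_*Z=nV_1$. On the other hand, the section $\Gamma$ in $\kC_{2n-1}$ has $K_S\cdot\Gamma=n$, so it is disjoint from $Z$. Moving along the chain, we see that its $(-2)$--curves are disjoint from $Z$. We see also that its $(-3)$--curve $\Theta$ is not contained in $Z$ and has $Z\cdot\Theta=1$. So $\Theta$ meets a component of $Z$ of multiplicity one, which is not contracted by $\nu$. This contradicts $\nu_*Z=nV_1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) This follows from Corollary \ref{cor:local}, Theorem \ref{thm:div} and Proposition \ref{prop:two}. The last one shows that $\D_n(m)$ has only one branch at each point.

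(2) Combine Proposition \ref{prop:two} with Examples \ref{ex:1} and \ref{ex:2}.

(3) Since $\K_n$ is smooth, each family of Table \ref{tab:div} lies in the closure of exactly one component of $\M_n$. By comparing dimensions, this is $\M_n^*$ if and only if $\rho(Y)<3$. It remains to treat $n=4k\ge8$. In the family with $n=2d-2$, the fixed curve over $\sigma'$ is a connected component of the fixed locus and avoids the singular point. So the fixed curve stays disconnected in a smoothing, which therefore lies in $\M_n^b$. A limit of surfaces of $\M_n^b$ has a fixed curve of canonical degree at most $k-1$. In the family with $d=1$ the fixed curve is irreducible of degree $4n+1$. In the three elliptic families all its components are horizontal, hence of degree at least $n$. So these four families lie in the closure of $\M_n^a$.

(4) Let $X$ be general in such a component, with branch curve $B\subset\F_e$. Let $B$ vary in the system \eqref{eq:B}, keeping it tangent to $\sigma$ if $m=n+1$. Modulo $\Aut(\F_e)$ this gives $9n+18$ parameters if $m=2n$, and $9n+17$ otherwise. After a finite base change the double covers have a simultaneous resolution. In it the horizontal curves of the chains persist.

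In all three cases the chains have $2n-2$ further components, which are $(-2)$--curves of $S_0$. Each of these deforms over a locus of codimension at most $h^1(\OO_{\pp^1}(-2))=1$. Where all of them deform, the construction of $X$ can be carried out in the family. So $X$ has equisingular deformations depending on at least $9n+17-(2n-2)=7n+19$ moduli. They do not all lie in $\K_n$, whose boundary has dimension $7n+18$ at $X$.
\end{proof}

\section{Remarks and questions}

\subsection{Surfaces of index $2$ with small $p_g$}
For $5\le n\le13$, \cite[\S4.2]{CP} gives Horikawa surfaces of the first kind with a $(-4)$--curve that is fixed pointwise. By Proposition \ref{prop:three} their contractions are not in $\overline\M_n$. So the bound $n\ge14$ in \cite[Thm.~A]{CP} cannot be lowered unless one discards the non smoothable surfaces, as we have done.

The two directrix families, with $47$ and $55$ moduli, are those of case (L$'$) in \cite{CP}. In \S4.3 of the arXiv version of that paper they are said to be generically not smoothable. That dimension count omits $\M_4^*$ and $\M_5^*$, and by Theorem \ref{thm:div} the two families are boundary divisors of these components.

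\subsection{Differentiable structures}
By \cite[Thm.~1.5]{Ma}, surfaces with a common T--singular degeneration are diffeomorphic. It is suggested in \cite[\S8.3]{CP} that degenerations of index $2$ cannot connect $\M_n^a$ and $\M_n^b$. Theorem A(1) proves this for all T--singularities: the two closures have no log terminal surface in common.

\subsection{What remains open}
Our method needs the canonical involution, so it does not cover $p_g=3,4$. It also says nothing about the surfaces of $\overline\M_n$ that are not log terminal. It would be interesting to find the boundary divisors whose general member is normal and strictly log canonical.

\appendix
\section{Linear systems on rational surfaces}

\begin{lem}\label{lem:anti}
Let $Y$ be a normal $\Q$--factorial projective surface with a birational map to $\F_e$. Assume that the curves of $Y$ exceptional over $\F_e$ lie over rulings $F_1,\dots,F_s$, and that each of those over $F_i$ appears after at most $k_i$ successive blow-ups. If $\sum k_i\le e+1$, then $-K_Y\sim2\sigma+F+V$ with $V\ge0$ vertical. Here $\sigma$ denotes the strict transform, which may be zero. In particular $-K_Y$ is big and $|-K_Y|\ne\emptyset$.
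\end{lem}
\begin{proof}
The total transform of each exceptional curve over $F_i$ is bounded by the pull-back of $F_i$. So the discrepancy of a curve of $Y$ over $F_i$ is at most $k_i$ times its multiplicity in that pull-back. The formula now follows from $-K_{\F_e}\sim2\sigma+(e+2)F$. The divisor $\sigma+F$ is big on a common resolution, and so its image on $Y$ is big.
\end{proof}

\begin{lem}\label{lem:dim}
Let $B$ be a reduced curve on a smooth rational surface $W$. If $K_W$ is negative on each component of $B$, then $h^1(B)=0$ and $\dim|B|=\frac12(B^2-K_W\cdot B)$.
\end{lem}
\begin{proof}
We have $H^1(\OO_W(B))=H^1(\OO_B(B))=H^0(K_W|_B)^\vee=0$ and $h^2(B)=0$. Now apply Riemann--Roch.
\end{proof}

\end{document}
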